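# Unification in $\mathcal{EL}$ modulo general TBoxes is $\Sigma_2^p$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unification in the description logic $\mathcal{EL}$ is known to be NP-complete modulo cycle-restricted TBoxes. Its decidability modulo arbitrary TBoxes has been open for more than a decade. We prove that it is decidable and $\Sigma_2^p$-complete, and that every solvable instance has a unifier of polynomial role depth. Both results extend to role hierarchies and transitive roles.

## 1. Introduction

$\mathcal{EL}$ concepts are given by
$$C::=\top\mid A\mid X\mid C\sqcap C\mid \exists r.C,$$
where $A$ is a constant, $X$ a variable and $r$ a role. Constants and variables denote sets, roles denote binary relations, $\sqcap$ is intersection, and $\exists r.C$ is the set of points with an $r$-edge into $C$. A concept is *ground* if it has no variables.

A *general TBox* $\mathcal T$ is a finite set of inclusions between ground concepts. We write $C\sqsubseteq D$ if the inclusion holds in all models of $\mathcal T$, and $C\equiv D$ if it holds in both directions. This relation is decidable in polynomial time, also in the presence of role inclusions and transitive roles [7].

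A *unification problem* $\Gamma$ is a finite set of constraints $C\sqsubseteq^? D$. A *unifier modulo $\mathcal T$* is a substitution $\sigma$ with $\sigma C\sqsubseteq\sigma D$ for all constraints. Unifiers may be assumed ground, since remaining variables can be replaced by $\top$. Algebraically, the task is to solve equations in a finitely presented semilattice with monotone operators.

### Previous results

- Baader and Morawska [1] proved NP-completeness for the empty TBox.
- Baader, Borgwardt and Morawska [2] extended this to *cycle-restricted* TBoxes, which entail no inclusion $C\sqsubseteq\exists r_1.\cdots\exists r_n.C$ with $n\ge1$. They left the general case open. Under the same restriction they treated $\mathcal{ELH}_{R^+}$, which adds role hierarchies and transitive roles [3].
- For general TBoxes, NP-completeness is known for two different problems: *hybrid* unification, where solutions may be cyclic definitions [4], and *matching*, where one side of each constraint is ground [5].
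- The 2024 result of Baader and Fernández Gil on unification without $\top$ [6] still assumes cycle restriction.

To my knowledge, decidability of the general problem has remained open. For comparison, a recent preprint of Pawlowski [8] shows that unification is undecidable in the modal logic K, and hence in $\mathcal{ALC}$.

### New results

**Theorem.**

1. Deciding, given $\mathcal T$ and $\Gamma$, whether $\Gamma$ has a unifier modulo $\mathcal T$ is $\Sigma_2^p$-complete.
2. Every solvable instance has a unifier of polynomial role depth, which can be computed in exponential time.
3. For every fixed $\mathcal T$, the problem is NP-complete.
4. Statements 1 and 2 also hold for arbitrary ground $\mathcal{ELH}_{R^+}$ ontologies.

### Method

The difficulty lies in cyclic constraints. Consider $\{A_1\sqsubseteq^?X,\ X\sqsubseteq^?\exists r.X\}$. It is solvable modulo $A_1\sqsubseteq\exists r.A_1$. By Proposition 4 below, it is not solvable modulo $\{A_i\sqsubseteq\exists r.A_j : i\ne j\in\{1,2,3\}\}$, although that TBox also forces infinite $r$-paths.

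Our layer-by-layer view of concepts follows the graded treatment of behavioural preorders by Ford, Milius and Schröder [9]. They present simulation, whose characteristic logic is $\mathcal{EL}$, by depth-indexed inequations between terms of uniform depth over an ordered set of generators. Each depth is obtained from the previous one by a single layer of operations.

A TBox does not fit this format, because its axioms mix depths. In our proof, the subconcepts of the TBox play a role similar to that of the ordered generators. Section 3 assigns grades to the inequations that a unifier must satisfy and builds the unifier one layer at a time. This leaves a simpler system, which Section 5 solves by terms of uniform depth over these subconcepts. We need none of the theorems of [9].

Section 5 uses several classical ideas: pairwise merging from synchronizing automata [10], Krieger's markers [11], and local colour reduction [12]. Van Gool and Marti [13] earlier decided unification in the logic of "next" using homomorphisms from de Bruijn graphs. The map $b$ in Section 5 is a homomorphism of that kind.

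## 2. One-step decomposition of subsumption

Every concept is a conjunction of names and existential restrictions, called its *top-level atoms*. The *filler* of $\exists r.C$ is $C$. The *role depth* $\operatorname{rd}(C)$ is the nesting depth of existential restrictions in $C$.

Let $K$ be a finite set of ground concepts that is closed under subconcepts and contains $\top$ and all concepts of $\mathcal T$. For ground $C$, let $\kappa(C)$ be the conjunction of all $B\in K$ with $C\sqsubseteq B$.

We call $C'$ an *$r$-successor* of $C$ in either of two cases:

- a *base* successor: $\exists r.C'\in K$ and $C\sqsubseteq\exists r.C'$;
- a *structural* successor: $\exists r.C'$ is a top-level atom of $C$.

Structural successors have smaller role depth, and all successors of members of $K$ are base successors. So a chain of more than $\operatorname{rd}(C)$ successor steps from $C$ ends in the filler of an existential restriction in $K$.

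The following lemma is a variant of the structural characterization of subsumption in [2].

**Lemma 1.** Let $C,D$ be ground.

(i) $\kappa(C)\sqcap\kappa(D)\sqsubseteq\kappa(C\sqcap D)$ and $\exists r.\kappa(C)\sqsubseteq\kappa(\exists r.C)$.

(ii) If $C\sqsubseteq\exists r.D$, then $C$ has an $r$-successor $C'\sqsubseteq D$.

*Proof.* Put $C^\circ=\kappa(C)$ for constants and $\top$, and
$$(C\sqcap D)^\circ=\kappa(C^\circ\sqcap D^\circ),\qquad(\exists r.C)^\circ=\kappa(\exists r.C^\circ).$$
By induction, $C\sqsubseteq C^\circ$, $C^\circ\sqsubseteq a^\circ$ for each top-level atom $a$ of $C$, and $B^\circ\sqsubseteq B$ for $B\in K$.

Define an interpretation $I$ on the set of ground concepts as follows.

- $C\in A^I$ if $A$ is a top-level atom of $C$, or $C^\circ\sqsubseteq A$.
- $(C,C')\in r^I$ if $\exists r.C'$ is a top-level atom of $C$, or $\exists r.C'\in K$ and $C^\circ\sqsubseteq\exists r.C'$.

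In both cases of the second clause,
$$C^\circ\sqsubseteq\kappa(\exists r.(C')^\circ).\tag{1}$$

Induction on $D$ shows that $C\in D^I$ implies $C\sqsubseteq D$. It also shows that $C\in D^I$ whenever all top-level atoms of $D$ are top-level atoms of $C$. In particular, $C\in C^I$.

We claim that for $B\in K$,
$$C\in B^I\iff C^\circ\sqsubseteq B.\tag{2}$$
Use induction on $B$. Constants, $\top$ and conjunctions are immediate from the facts above. For $B=\exists r.B'$, the forward direction follows from (1) and the induction hypothesis. Conversely, $C^\circ\sqsubseteq B$ gives $(C,B')\in r^I$, and $B'\in(B')^I$.

By (2), $I$ is a model of $\mathcal T$. Hence $C\sqsubseteq D$ iff $C\in D^I$, which gives (ii). Together with (2) it gives $C^\circ\equiv\kappa(C)$, and therefore (i). ∎

## 3. Graded certificates

### Frames

A *frame* is a finite directed multigraph $(V,E)$ with a role $r_e$ for each edge, and a ground concept $g(v)$ and a set $W_v\subseteq K$ for each vertex. For an edge $e:v\to v'$, write
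$$B\to_e B'\quad\text{if}\quad B\in W_v,\ B'\in W_{v'},\ B\sqsubseteq\exists r_e.B'.$$
For a path $\pi$, define $\to_\pi$ by composition. Paths may repeat vertices and edges. We require:

- **(F1)** $B\sqsubseteq g(v)$ for all $B\in W_v$.
- **(F2)** For every $e:v\to v'$ and $B\in W_v$, there is $B'$ with $B\to_eB'$.

A *solution* of the frame assigns ground concepts $\rho(v)$ to the vertices so that:

- **(S1)** $\rho(v)\sqsubseteq g(v)$.
- **(S2)** $\rho(v)\sqsubseteq\exists r_e.\rho(v')$ for all $e:v\to v'$.
- **(S3)** $B\sqsubseteq\rho(v)$ for all $B\in W_v$.

### Certificates

Given $(\mathcal T,\Gamma)$, let $K$ consist of $\top$, the subconcepts of $\mathcal T$ and the constants of $\Gamma$. Let $S$ consist of $K$ and the subconcepts of $\Gamma$, and put $n=|S|$. In this section, $p,q$ range over $S$, and $a,a'$ range over the existential restrictions in $S$.

A preorder $\le$ on $S$ determines the following data.

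- The vertices are the elements of $S$.
- Each pair $(p,\exists r.q)$ with $p\le\exists r.q$ is an edge from $p$ to $q$ with role $r$.
- $g(p)$ is the conjunction of all $B\in K$ with $p\le B$.
- $W_p=\{B\in K:B\le p\}$.

A *certificate* is a preorder $\le$ on $S$, together with a *grade* $d(p,a)\in\{0,\dots,n^2\}$ for each edge, satisfying the following conditions. Each condition applies whenever the concepts involved lie in $S$ and the edges in its hypothesis exist.

- **(C1)** $p\le q$ for every constraint $p\sqsubseteq^?q$ of $\Gamma$. Also $p_1\sqcap p_2\le p_i$ for $i=1,2$. For $B,B'\in K$, $B\le B'$ implies $B\sqsubseteq B'$.
- **(C2)** $g(p)\sqcap g(q)\sqsubseteq g(p\sqcap q)$ and $\exists r.g(p)\sqsubseteq g(\exists r.p)$.
- **(C3)** If $d(p,\exists r.q)=0$, then $g(p)\sqsubseteq\exists r.B$ for some $B\in W_q$. All edges leaving members of $K$ have grade $0$.
- **(C4)** If $p\le q\le a$, then $d(p,a)\le d(q,a)$.
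- **(C5)** If $d(p_1\sqcap p_2,a)=h>0$, then for some $i$ we have $p_i\le a$ and $d(p_i,a)\le h$.
- **(C6)** If $d(\exists s.p,\exists r.q)=h>0$, then $s=r$, $p\le q$, and $d(p,a')<h$ for all $a'\ge q$.

The data of a certificate form a frame. Condition (F1) follows from (C1). For (F2), let $B\in K$ and $B\le p\le\exists r.q$. By (C3), $B\sqsubseteq g(B)\sqsubseteq\exists r.B'$ for some $B'\in W_q$.

**Proposition 2.** If the frame of a certificate has a solution $\rho$, then $\Gamma$ has a unifier. Its role depth exceeds that of $\rho$ by at most $O(n^2)$.

*Proof.* Put $N_0=\rho$ and
$$N_{h+1}(p)=g(p)\ \sqcap\mathop{\sqcap}_{p\le\exists r.q}\exists r.N_{\min(h,\,d(p,\exists r.q))}(q).$$
Let $N=N_{n^2+1}$. In $N(p)$, the conjunct for an edge $(p,\exists r.q)$ of grade $h$ is $\exists r.N_h(q)$.

**(a) $N_h(p)\sqsubseteq N_{h+1}(p)$.** For $h=0$ this is (S1) and (S2). For larger $h$, compare corresponding conjuncts and use induction.

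**(b) $g(p)$ implies every conjunct of $N(p)$ that belongs to an edge of grade $0$.** This follows from (C3) and (S3).

**(c) $p\le q$ implies $N(p)\sqsubseteq N(q)$.** We have $g(p)\sqsubseteq g(q)$. The other conjuncts are handled by (C4) and (a).

**(d) $N(B)\equiv B$ for $B\in K$.** Since $B\le B$, we have $B\sqsubseteq\rho(B)\sqsubseteq N(B)\sqsubseteq g(B)\sqsubseteq B$.

**(e) $N(p_1\sqcap p_2)\equiv N(p_1)\sqcap N(p_2)$.** The inclusion $\sqsubseteq$ follows from (C1) and (c). Conversely, the right side implies $g(p_1\sqcap p_2)$ by (C2). It implies the conjuncts of grade $0$ by (b), and the others by (C5) and (a).

**(f) $N(a)\equiv\exists s.N(p)$ for $a=\exists s.p$.** The edge $(a,a)$ and (a) give $\sqsubseteq$. Conversely, $\exists s.N(p)$ implies $g(a)$ by (C2), and hence the conjuncts of grade $0$.

Consider an edge $(a,\exists r.q)$ of grade $h+1$. By (C6), $s=r$ and $p\le q$, so $g(p)\sqsubseteq g(q)$. For every edge $(q,a')$, conditions (C6) and (C4) give
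$$d(p,a')\le\min(h,d(q,a')).$$
By (a), it follows that $N(p)\sqsubseteq N_{h+1}(q)$. Thus $\exists s.N(p)$ implies the conjunct for this edge too.

Now put $\sigma X=N(X)$. By (d)–(f) and induction, $\sigma p\equiv N(p)$ for all $p\in S$. By (C1) and (c), $\sigma$ is a unifier. The depth bound follows from the definition of $N$. ∎

**Proposition 3.** If $\tau$ is a ground unifier, there is a certificate whose preorder is given by $p\le q\iff\tau p\sqsubseteq\tau q$.

*Proof.* For this preorder, $g(p)=\kappa(\tau p)$. Condition (C1) is clear, and (C2) is Lemma 1(i).

For ground $C$ and $a=\exists r.q$, define relations $\vdash_h$ as follows.

- $C\vdash_0a$ if $\kappa(C)\sqsubseteq\exists r.B$ for some $B\in W_q$.
- $C\vdash_{h+1}a$ if $C\vdash_ha$, or there is a ground *witness* $D$ with $C\sqsubseteq\exists r.D$, $D\sqsubseteq\tau q$, and $D\vdash_ha'$ for all $a'\ge q$.

Let $\delta(C,a)$ be the least $h$ with $C\vdash_ha$, or $\infty$ if there is none. Three facts are immediate:

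- $\delta(C,a)<\infty$ implies $C\sqsubseteq\tau a$.
- $C'\sqsubseteq C$ implies $\delta(C',a)\le\delta(C,a)$.
- If $C$ has a base $r$-successor below $\tau q$, then $\delta(C,a)=0$.

We show by induction on $\operatorname{rd}(C)$ that $C\sqsubseteq\tau a$ implies $\delta(C,a)<\infty$. Lemma 1(ii) gives an $r$-successor $C'\sqsubseteq\tau q$. If it is a base successor, then $\delta(C,a)=0$; this is always the case for $C\in K$. Otherwise $C'$ has smaller role depth, and $C'\sqsubseteq\tau a'$ for all $a'\ge q$. By induction, $C'$ is a witness for sufficiently large $h$.

Put $d(p,a)=\delta(\tau p,a)$. Then (C3) and (C4) hold.

Suppose $\delta(C,a)=h+1$, with witness $D$. Lemma 1(ii) gives an $r$-successor $C'\sqsubseteq D$. It is not a base successor, since $\delta(C,a)\ne0$. So $\exists r.C'$ is a top-level atom of $C$, with $C'\sqsubseteq\tau q$ and $\delta(C',a')\le h$ for all $a'\ge q$.

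If $C=\tau p_1\sqcap\tau p_2$, this atom belongs to some $\tau p_i$. Then $\tau p_i\vdash_{h+1}a$, which proves (C5). If $C=\exists s.\tau p$, then $s=r$ and $C'=\tau p$, which proves (C6).

There are at most $n^2$ edges. Renumbering the positive grades in increasing order puts them in $\{1,\dots,n^2\}$ and preserves all conditions. ∎

## 4. Two necessary conditions

For a frame, define relations $M_v^h\subseteq W_v^2$. Let $M^0_v$ be equality. Let $(B,B')\in M_v^{h+1}$ if, for every edge $e:v\to v'$, there are steps $B\to_eB_1$ and $B'\to_eB_1'$ with $(B_1,B_1')\in M_{v'}^h$. By (F2), these relations increase with $h$.

Consider the following conditions.

- **(Merge)** For every $v$, every pair in $W_v^2$ lies in some $M_v^h$.
- **(Loop)** For every nonempty closed path $u$ at a vertex $v$, there is $B\in W_v$ such that $B\to_uB$, and every $B'\in W_v$ satisfies $B'\to_{u^i}B$ for some $i\ge0$.

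**Proposition 4.** Suppose that ground concepts $\rho(v)$ satisfy (S2) on a finite graph, and that $W_v=\{B\in K:B\sqsubseteq\rho(v)\}$. Then (F2), (Merge) and (Loop) hold. The concept $B$ in (Loop) can be chosen to be the filler of an existential restriction in $K$.

*Proof.* Condition (F2) follows from Lemma 1(ii).

**Merge.** We show by induction on $\operatorname{rd}(C)$ that if $B,B'\in K$ and $B,B'\sqsubseteq C\sqsubseteq\rho(v)$, then $(B,B')\in M_v^{\operatorname{rd}(C)+1}$. Taking $C=\rho(v)$ then proves (Merge).

Given $e:v\to v'$, take an $r_e$-successor $C'\sqsubseteq\rho(v')$ of $C$. If $C'\in K$, then $B\to_eC'$ and $B'\to_eC'$. Otherwise $\operatorname{rd}(C')<\operatorname{rd}(C)$. By Lemma 1(ii), $B$ and $B'$ have $r_e$-successors in $K$ below $C'$, and the induction hypothesis applies to them.

**Loop.** For ground $C,D$ and $e:v\to v'$, write $C\Rightarrow_eD$ if $C\sqsubseteq\rho(v)$, $D\sqsubseteq\rho(v')$ and $C\sqsubseteq\exists r_e.D$. Extend this to nonempty paths by composition. The relation is preserved when its left argument is strengthened. Repeated use of Lemma 1(ii) gives:

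> $(*)$ If $C\Rightarrow_\pi D$ and $C'\sqsubseteq C$, then $C'\Rightarrow_\pi D'$ for some $D'\sqsubseteq D$, witnessed by a chain of successors.

If $B,B'\in K$ and $B\Rightarrow_\pi B'$, the chain from $B$ given by $(*)$ stays in $K$. Replacing its last element by $B'$ shows $B\to_\pi B'$.

Let $C_0=\rho(v)$, so that $C_0\Rightarrow_uC_0$. Given $C_i\Rightarrow_uC_i$, use $(*)$ to find $C_{i+1}\sqsubseteq C_i$ with $C_i\Rightarrow_uC_{i+1}$ along a chain of successors. Strengthening the left argument gives $C_{i+1}\Rightarrow_uC_{i+1}$.

For $i>\operatorname{rd}(C_0)$, the concept $B=C_i$ is the filler of an existential restriction in $K$, and $B\to_uB$. Every $B'\in W_v$ lies below $C_0$. Hence $B'\Rightarrow_{u^i}B$, and so $B'\to_{u^i}B$. ∎

## 5. The conditions are sufficient

For a frame, put $k=\max(1,\max_v|W_v|)$ and $\ell=|V|k^3$.

**Proposition 5.** Suppose a frame satisfies (Merge), and satisfies (Loop) for closed paths of length at most $\ell$. Then it has a solution of role depth polynomial in the size of the frame.

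*Proof.* A *move* for $e:v\to v'$ is a function $f:W_v\to W_{v'}$ with $B\to_ef(B)$ for all $B\in W_v$. By (F2), we can fix a *default* move for each edge. We call a function *constant* if it takes at most one value.

We will choose a move for each edge of a path, looking back only a bounded distance, so that every sufficiently long composite of the chosen moves is constant.

**Step 1: merging from a given starting time.** There are moves $\mu(\pi)$ for the last edge of $\pi$, for $1\le|\pi|\le\ell$, such that
$$\mu(e_1\cdots e_\ell)\circ\cdots\circ\mu(e_1e_2)\circ\mu(e_1)$$
is constant for every path $e_1\cdots e_\ell$.

Indeed, the relations $M^h$ stabilize by stage $|V|k^2$. Divide the path into $k$ phases of that length. At the start of each phase, pick two distinct elements of the current image, if there are any. The definition of $M^h$ tells us how to move them, one edge at a time, so that they meet within the phase. All other elements use default moves. Each phase shrinks the image until it has at most one element.

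**Step 2: periodic paths.** Let $Z$ be the set of bi-infinite paths $z=(z_i)_{i\in\mathbb Z}$ with a period at most $\ell$. Write $z^{(j)}$ for the shift $(z_{i+j})_i$. There are moves $\psi(z)$ for the edge $z_0$ such that
$$\psi(z^{(\ell k-1)})\circ\cdots\circ\psi(z^{(1)})\circ\psi(z)$$
is constant for every $z\in Z$.

To see this, choose one $z$ in each shift orbit and let $p$ be its least period. Form a graph on the pairs $(i,B)$, where $i\in\mathbb Z/p$ and $B$ belongs to the set $W$ at the source of $z_i$. Put an arc $(i,B)\to(i+1,B')$ whenever $B\to_{z_i}B'$.

By (Loop) and (F2), this graph has a cycle of length $p$ that is reachable from every vertex. The cycle has exactly one vertex for each $i$. At vertices on the cycle, choose the next arc of the cycle. At all other vertices, choose the first arc of a shortest path to the cycle.

These choices define $\psi$ on the $p$ distinct shifts of $z$. The graph has at most $\ell k$ vertices, so after $\ell k$ steps every vertex has reached the cycle.

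**Step 3: a local choice of moves.** Put $L=2\ell+\ell k$ and $\eta=\max(2,|E|)$. On a path $e_1e_2\cdots$, let $\operatorname{id}(t)\in\{0,\dots,\eta^L-1\}$ encode the word $e_{t-L+1}\cdots e_t$.

Let $P(t)$ be the least prime that divides none of the nonzero numbers $\operatorname{id}(t)-\operatorname{id}(t-p)$, for $1\le p\le\ell$. Define the *colour*
$$c(t)=\bigl(P(t),\ \operatorname{id}(t)\bmod P(t)\bigr).$$
By the choice of $P(t)$,
$$c(t)=c(t-p),\ 1\le p\le\ell\quad\Longrightarrow\quad\operatorname{id}(t)=\operatorname{id}(t-p).\tag{3}$$
At most $\ell L\log_2\eta$ primes are excluded. By Chebyshev's estimate, there is therefore a polynomial bound $Q$ on the number of possible colours. Order the colours lexicographically.

Call $s$ a *peak* if $c(s)>c(t)$ whenever $0<|s-t|\le\ell$. Distinct peaks are more than $\ell$ apart. Define a move $f_t$ for $e_t$ by the first applicable rule.

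1. If there is a peak $s$ with $s+\ell<t\le s+2\ell$, use $\mu(e_{s+\ell+1}\cdots e_t)$. There is at most one such peak.
2. If $e_{t-2\ell+1}\cdots e_t$ has a period at most $\ell$, use $\psi(z)$, where $z\in Z$ satisfies $z_{-i}=e_{t-i}$ for $0\le i<2\ell$.
3. Otherwise use the default move.

The path $z$ in rule 2 is unique by the Fine–Wilf theorem [14]: sequences with periods $p$ and $p'$ that agree on $p+p'$ consecutive positions are equal.

Put $w=L+4\ell$. For $t\ge w$, the move $f_t$ is defined and depends only on the word $e_{t-w+1}\cdots e_t$. Put
$$t_0=w+L+Q\ell,\qquad m=t_0+Q\ell+2\ell.$$

**Claim.** On every path of length $m$, the composite $f_m\circ\cdots\circ f_w$ is constant.

If there is a peak in $[w,m-2\ell]$, the composite contains a full block of moves from Step 1, and the claim follows.

Suppose there is no such peak. Starting at $t_0$, repeatedly pass to a position of larger colour at distance at most $\ell$. This process stops after at most $Q-1$ steps. The final position is not a peak, so another position within distance $\ell$ has the same colour.

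Let $t^*$ be the later of these two positions. Then $|t^*-t_0|\le Q\ell$. By (3), the $L$ edges ending at $t^*$ have a period at most $\ell$.

Now consider the times $t$ with $t^*-\ell k<t\le t^*$. Rule 1 would require a peak in $[t^*-L,t^*]\subseteq[w,m-2\ell]$, so it does not apply. The $2\ell$ edges ending at $t$ lie within the periodic stretch. Hence rule 2 applies at all these times, with consecutive shifts of one element of $Z$. Step 2 proves the claim.

**Step 4: the solution.** A path with at least $|V|$ edges contains a closed path of length at most $|V|\le\ell$. By (Loop) and (F2), the set $W$ at its endpoint is nonempty. Since $w>\ell$, the composite in the claim has a nonempty domain. Let $b(e_1\cdots e_m)$ be its unique value.

On a path $e_1\cdots e_{m+1}$, locality of the moves shows that $f_{m+1}\circ\cdots\circ f_{w+1}$ has constant value $b(e_2\cdots e_{m+1})$. Thus $f_{m+1}$ maps $b(e_1\cdots e_m)$ to that value, and
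$$b(e_1\cdots e_m)\to_{e_{m+1}}b(e_2\cdots e_{m+1}).\tag{4}$$

For a path $\pi$ of length at most $m$ ending at $v$, define
$$\theta(\pi)=\begin{cases}b(\pi)&\text{if }|\pi|=m,\\[2pt] g(v)\sqcap\mathop{\sqcap}_{e\text{ leaving }v}\exists r_e.\theta(\pi e)&\text{if }|\pi|<m.\end{cases}$$
Let $\rho(v)=\theta(\varepsilon_v)$, where $\varepsilon_v$ is the empty path at $v$. Its role depth is polynomial, and (S1) holds.

For (S2), we show $\theta(e\pi)\sqsubseteq\theta(\pi)$ by downward induction on $|\pi|<m$. For $|\pi|=m-1$, this follows from (F1) and (4). For shorter $\pi$, compare corresponding conjuncts. Consequently, for $e:v\to v'$,
$$\rho(v)\sqsubseteq\exists r_e.\theta(e)\sqsubseteq\exists r_e.\rho(v').$$

For (S3), let $B\in W_v$. For a path $\pi$ from $v$, obtain $B_\pi$ by moving $B$ along $\pi$, using default moves before time $w$ and the moves $f_t$ from then on. These moves depend only on edges already read, so $B_\pi\to_eB_{\pi e}$. If $|\pi|=m$, then $B_\pi=b(\pi)$. Downward induction using (F1) gives $B_\pi\sqsubseteq\theta(\pi)$ for all $|\pi|\le m$. In particular, $B\sqsubseteq\rho(v)$. ∎

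## 6. The decision procedure

**Corollary 6.** $\Gamma$ has a unifier modulo $\mathcal T$ if and only if there is a certificate whose frame satisfies (Merge), and satisfies (Loop) for closed paths of length at most $n^4$. The equivalence also holds without the length bound.

*Proof.* Given a unifier $\tau$, take the certificate of Proposition 3. Its frame satisfies the hypotheses of Proposition 4 with $\rho(p)=\tau p$, so both conditions hold in full. Conversely, $\ell\le n^4$, so Propositions 5 and 2 give a unifier. ∎

**Membership in $\Sigma_2^p$.** Guess $(\le,d)$. In polynomial time, check (C1)–(C6), compute the relations $\to_e$, and check (Merge) by iteration. Then universally choose a nonempty closed path $u$ of length at most $n^4$. Compute $\to_u$ and check that, viewed as a graph, it has a self-loop reachable from every vertex.

**Construction of a unifier.** A suitable certificate can be found in exponential time by enumeration. The constructions in Propositions 5 and 2 have polynomial depth and polynomial branching, so they can also be carried out in exponential time. This proves part 2 of the Theorem.

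**Fixed TBoxes.** Let $K_0$ consist of $\top$ and the subconcepts of $\mathcal T$. No member of $K_0$ implies a constant absent from $\mathcal T$. By Lemma 1(ii), every step $\to_e$ therefore ends in $K_0$.

It follows that $\to_{e\pi}$ is determined by $e$ and the restriction of $\to_\pi$ to $K_0\times K_0$. For fixed $\mathcal T$, there are only constantly many such restrictions. Graph search thus enumerates all relations $\to_u$ at each vertex in polynomial time. So (Loop) can be checked in polynomial time, and the problem is in NP.

For NP-hardness, take an instance $\Gamma$ for the empty TBox [1] and rename its symbols apart from $\mathcal T$. A unifier modulo the empty TBox is also one modulo $\mathcal T$. Conversely, let $\tau$ be a ground unifier modulo $\mathcal T$. Obtain $\tau'$ by replacing with $\top$ all constants of $\mathcal T$ and all existential restrictions over roles of $\mathcal T$.

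Given any interpretation $I$, add a point $\omega$ that satisfies all constants and has a loop for every role. Make the constants of $\mathcal T$ true everywhere, and let each role of $\mathcal T$ connect every point to $\omega$. The result is a model of $\mathcal T$. For each concept $C$ of $\Gamma$, an old point satisfies $\tau C$ in this model iff it satisfies $\tau'C$ in $I$. Hence $\tau'$ is a unifier modulo the empty TBox. This proves part 3.

## 7. The lower bound

We reduce from the $\Sigma_2^p$-complete problem [15] of deciding
$$\exists x_1\cdots x_a\ \forall y_0\cdots y_{n-1}\ \varphi,$$
where $\varphi$ is in disjunctive normal form. We assume $a,n\ge1$ and that no disjunct contains complementary literals.

### The construction

A *track* is either a disjunct of $\varphi$ or one of three *auxiliary* tracks $\alpha,\beta,\gamma$. Define an automaton over $\{0,1\}$ with states $(t,j)$, where $t$ is a track and $j\in\mathbb Z/n$ is the *layer*. On letter $c$, it can pass from $(t,j)$ to $(t',j+1)$ in exactly these cases:

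- $t$ is a disjunct and $t'=\alpha$;
- $t=t'$ is a disjunct, and setting $y_j=c$ falsifies none of its literals;
- $t=t'$ is auxiliary and $j\ne n-1$;
- $t,t'$ are distinct auxiliary tracks and $j=n-1$;
- $t\in\{\beta,\gamma\}$, $t'$ is a disjunct, and $j=n-1$.

This automaton has the following property.

> $(**)$ A word $u\in\{0,1\}^n$ labels a loop at $(t,0)$ iff $t$ is a disjunct whose $y$-literals are true under $u$.

Indeed, a run of length $n$ from an auxiliary track in layer $0$ changes track exactly once. A run that leaves a disjunct enters $\alpha$, and cannot return to a disjunct within the same round of $n$ letters.

Introduce a constant $H_{t,j}$ for each state and a constant $A_\lambda$ for each $x$-literal $\lambda$. Write $\bar\lambda$ for the complement of $\lambda$. The TBox $\mathcal T$ contains:

- $H_{t,j}\sqsubseteq\exists r_c.H_{t',j+1}$ for every transition on letter $c$;
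- $H_{t,0}\sqsubseteq A_\lambda$, unless $t$ is a disjunct containing $\bar\lambda$.

Let $s$ be a further role, and put $P_i=\exists s.A_{x_i}\sqcap\exists s.A_{\neg x_i}$. The problem $\Gamma$ has variables $X_j$ and $Y_i$, for $j\in\mathbb Z/n$ and $1\le i\le a$, and constraints
$$X_j\sqsubseteq^?\exists r_0.X_{j+1}\sqcap\exists r_1.X_{j+1},\qquad P_i\sqsubseteq^?\exists s.Y_i,\qquad\exists s.X_0\sqcap\exists s.Y_i\sqsubseteq^?P_i.$$

Let $K$ consist of $\top$ and the subconcepts of $\mathcal T$. Let $G$ be the graph on $\mathbb Z/n$ with two edges from $j$ to $j+1$, carrying the roles $r_0$ and $r_1$.

### A unifier makes the formula true

Let $\tau$ be a ground unifier. Since $s$ does not occur in $K$, all $s$-successors are structural.

By Lemma 1(ii) and the second constraint, $A_{\bar\lambda_i}\sqsubseteq\tau Y_i$ for some $\lambda_i\in\{x_i,\neg x_i\}$. As $A_{\bar\lambda_i}\not\sqsubseteq A_{\lambda_i}$, we have $\tau Y_i\not\sqsubseteq A_{\lambda_i}$. The third constraint then forces $\tau X_0\sqsubseteq A_{\lambda_i}$. Let $\xi$ be the assignment making every $\lambda_i$ true.

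Let $u=c_0\cdots c_{n-1}\in\{0,1\}^n$. Apply Proposition 4 to $G$ with $\rho(j)=\tau X_j$. All fillers in $K$ are state constants, so there is a state constant $H$ with
$$H\sqsubseteq\tau X_0,\qquad H\sqsubseteq\exists r_{c_0}.\cdots\exists r_{c_{n-1}}.H.$$

The automaton is itself a model of $\mathcal T$: interpret each state constant by its own state, and make $A_\lambda$ true exactly where an axiom requires it. In this model the state of $H$ has a $u$-loop and satisfies every $A_{\lambda_i}$. In particular, it lies in layer $0$. By $(**)$, its track is a disjunct that is true under $(\xi,u)$. Since $u$ was arbitrary, the quantified formula is true.

### A true formula gives a unifier

Let $\xi$ witness the formula, and let $\lambda_1,\dots,\lambda_a$ be the literals it makes true. Put
$$g(0)=A_{\lambda_1}\sqcap\cdots\sqcap A_{\lambda_a},\qquad g(j)=\top\quad(j\neq0).$$
Let $W_j$ contain the constants $H_{t,j}$ for which $t$ is auxiliary, or is a disjunct whose $x$-literals are true under $\xi$.

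This makes $G$ a frame. Condition (F1) follows from the axioms. Condition (F2) holds because every state can move to an auxiliary track on either letter.

For (Merge), move both states to auxiliary tracks. At the next step out of layer $n-1$, move both to an auxiliary track that differs from their current tracks.

For (Loop), first let $u$ be a closed path at $0$, of length $hn$. Each round of $n$ letters allows a step between any two distinct auxiliary tracks. A triangle has walks of every length at least $2$ between any two vertices, equal or not. So all auxiliary members of $W_0$ are reachable from every member of $W_0$ under powers of $u$.

- If $h\ge2$, then $H_{\alpha,0}$ has a $u$-loop.
- If $h=1$, choose a disjunct $t$ true under $(\xi,u)$. Then $H_{t,0}\in W_0$ has a $u$-loop, and $H_{\beta,0}\to_uH_{t,0}$.

A closed path at another vertex has the form $u_2u_1$, where $u_1u_2$ is closed at $0$. Split the loop just found as $B\to_{u_1}B'\to_{u_2}B$. Then $B'$ has a $u_2u_1$-loop. Every element at that vertex reaches $B'$ by first reading $u_2$, then reaching $B$ under a power of $u_1u_2$, and finally reading $u_1$.

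Proposition 5 now gives a solution $\rho$. The substitution $X_j\mapsto\rho(j)$, $Y_i\mapsto A_{\bar\lambda_i}$ is a unifier. The reduction is polynomial, so part 1 of the Theorem is proved. ∎

## 8. Role hierarchies and transitive roles

Now allow the ontology to contain role inclusions and transitivity axioms. Let $\trianglelefteq$ be the reflexive transitive closure of the role inclusions, and let $R$ be the set of roles in the input. Close $K$ and $S$ under replacing the outermost role of an existential restriction by any role in $R$. Their sizes remain polynomial. Three changes to the proof are needed.

**Successors.** An *$r$-chain* is a nonempty sequence of successor steps, in the sense of Section 2, of one of two forms:

- a single step with a role $s\trianglelefteq r$;
- steps whose roles are all $\trianglelefteq t$, for some transitive $t\trianglelefteq r$.

If an $r$-chain leads from $C$ to $C'$, then $C\sqsubseteq\exists r.C'$.

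Lemma 1 holds with endpoints of $r$-chains as the $r$-successors. In its proof, interpret $r$ by the $r$-chains formed from the pairs used there. This interpretation satisfies the role axioms.

Only the forward direction of (2), for $B=\exists r.B'$, needs another argument. For a single step, use (1) and $\exists s.B'\sqsubseteq\exists r.B'$. For a chain of the second form, note that $\exists t.B'\in K$. Applying (1) backwards along the chain shows $D^\circ\sqsubseteq\exists t.B'$ for every element $D$ before the last. Hence $C^\circ\sqsubseteq\exists r.B'$.

Let $r\in R$. If an $r$-chain contains a base step, then all later steps are base steps. By the closure of $K$, its endpoint is then a base $r$-successor. Otherwise all its steps are structural, and its endpoint has smaller role depth. So Proposition 4 and the proof that $\delta$ is finite remain valid. Proposition 5 is unaffected.

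**Certificates.** Replace (C6) by the following condition. If $d(\exists s.p,\exists r.q)=h>0$, then one of these holds:

- $s\trianglelefteq r$, $p\le q$, and $d(p,a')<h$ for all $a'\ge q$;
- there is a transitive $t$ with $s\trianglelefteq t\trianglelefteq r$, $p\le\exists t.q$, and $d(p,\exists t.q)\le h$.

In step (f) of Proposition 2, the first alternative works as before. The second gives
$$\exists s.N(p)\sqsubseteq\exists s.\exists t.N_h(q)\sqsubseteq\exists r.N_h(q).$$

**Grades from a unifier.** In Proposition 3, suppose $\delta(C,\exists r.q)=h>0$, with witness $D$. The $r$-chain given by Lemma 1(ii) has only structural steps. Its first step uses a top-level atom $\exists s.C'$ of $C$, and $\exists s.C'\sqsubseteq\exists r.D$. This proves (C5).

If the chain has one step, then $s\trianglelefteq r$ and $C'\sqsubseteq D$, which gives the first alternative. Otherwise $C'\sqsubseteq\exists t.D$ for a transitive $t$ with $s\trianglelefteq t\trianglelefteq r$. The same witness $D$ shows $\delta(C',\exists t.q)\le h$, which gives the second alternative.

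Corollary 6, the $\Sigma_2^p$ procedure and the construction of unifiers therefore carry over. The lower bound is inherited from $\mathcal{EL}$. This proves part 4 and completes the proof of the Theorem. ∎
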